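\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\var}{\operatorname{var}}

\title{A short proof that directional tests for multivariate normal distributions are exact}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Huang, Di Caterina and Sartori showed that the directional $p$-value is exactly uniform under several null hypotheses on $p$-variate normal samples, provided that every group has at least $p+2$ observations. Their proof evaluates a saddlepoint approximation and matches it with a product of Wishart and normal densities, hypothesis by hypothesis. We give a self-contained proof in which neither side of this comparison is evaluated. It rests on one observation: the density of a random vector at its mean, multiplied by the square root of its covariance determinant, is unchanged by invertible affine maps. The same argument covers every hypothesis that is linear in the canonical parameter, and needs only $p+1$ observations per group.

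\section{Introduction}

A directional test measures how far the sufficient statistic lies from its fitted null value, conditionally on the direction in which it has moved. The idea is due to Fraser and Massam \cite{FM} and was developed for exponential families by Skovgaard \cite{Sk}. Davison, Fraser, Reid and Sartori \cite{DFRS} expressed the $p$-value as a ratio of two scalar integrals of a saddlepoint density. McCormack, Reid, Sartori and Theivendran \cite{MRST} found that this ratio reproduces several classical $F$-tests.

For $k$ independent $p$-variate normal samples of sizes $n_i\ge p+2$, Huang, Di Caterina and Sartori \cite{HDS} proved that the directional $p$-value is exactly uniform under the hypotheses of equal covariance matrices and of equal distributions. Their supplement does the same for four one-sample hypotheses. The proofs start from the Wishart density and the independence of the sample mean and covariance. They then obtain the determinant of the information matrix through Kronecker products and duplication matrices, and compare the resulting formulas for each hypothesis. Later exactness results, for chordal graphical models \cite{DRS} and one-way MANOVA \cite{HDS2}, also work with explicit information determinants.

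We show that these calculations can be dropped. The ratio of the true density to its saddlepoint approximation is, up to a constant, the standardized density of a tilted distribution at its own mean. In the normal model all tilted distributions of the sufficient statistic are affine images of one another, so this ratio is constant. Polar coordinates then give uniformity, for all linear hypotheses at once. Apart from the basic moment identities of exponential families, the proof uses only changes of variables and the probability integral transform.

The ingredients have a history. The interpretation of the saddlepoint approximation by tilting goes back to Daniels \cite{Da} and Barndorff-Nielsen and Cox \cite{BC}; Goodman \cite[Section 3.1]{Go} states it in terms of the density at the mean. Martin \cite[Section 2.3]{Ma} remarks that the relative error is constant for the exponential distribution because tilting preserves that family. The closest precedent for our symmetry argument is Barndorff-Nielsen's exactness theorem for the $p^*$ formula in transformation models \cite{BN80,BN83}, which rests on invariant measures. Our affine invariant is essentially the isotropic constant of convex geometry, and Klartag \cite{Kl} uses a similar constancy argument on homogeneous cones. The polar coordinate step is that of \cite{DFRS,HDS}. Thus the exactness of the saddlepoint density is not new. Our contribution is a direct route to the theorem of \cite{HDS} that needs neither Wishart theory nor the theory of transformation models.

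\section{Background}

\subsection{Notation and the normal model}

Let $y_{ij}\sim N_p(\mu_i,\Sigma_i)$ be independent, for $i\in\{1,\dots,k\}$ and $j\in\{1,\dots,n_i\}$, and put $\Lambda_i=\Sigma_i^{-1}$. We write $|M|$ for the absolute value of the determinant of $M$. The Lebesgue density of the data $y$ is $\exp\ell(\varphi;u)$, where
\[
\ell(\varphi;u)=\varphi^Tu-K(\varphi),
\]
and the $i$th blocks of the sufficient statistic $u=u(y)$ and of the canonical parameter $\varphi$ are
\[
\Big(\sum_j y_{ij},\ \sum_j y_{ij}y_{ij}^T\Big)
\qquad\text{and}\qquad
\big(\Lambda_i\mu_i,\ -\tfrac12\Lambda_i\big).
\]
Symmetric matrices are paired by the trace. Through a pair of dual bases we regard $u$ and $\varphi$ as vectors in $\mathbb R^q$, with $q=kp(p+3)/2$. The parameter space $\Phi$ is open and convex. As in any such exponential family,
\[
m(\varphi):=\nabla K(\varphi)=E_\varphi(u),\qquad
J(\varphi):=\nabla^2K(\varphi)=\var_\varphi(u).
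\]
The information $J(\varphi)$ is positive definite, since no nontrivial linear combination of the components of $u$ is constant in $y$.

For any $v\in\mathbb R^q$ with blocks $(a_i,B_i)$, define
\[
\hat\mu_i(v)=a_i/n_i,\qquad
\hat\Sigma_i(v)=B_i/n_i-\hat\mu_i(v)\hat\mu_i(v)^T.
\]
At $v=u$ these are the sample means and covariance matrices. Let $\Omega$ be the set of $v$ for which every $\hat\Sigma_i(v)$ is positive definite. It is open, and it is convex because $x^T\hat\Sigma_i(v)x$ is concave in $v$. The blocks of $m(\varphi)$ are $n_i(\mu_i,\Sigma_i+\mu_i\mu_i^T)$, so $m$ is a bijection from $\Phi$ onto $\Omega$. Hence the maximizer $\hat\varphi(v)$ of $\ell(\cdot\,;v)$ exists precisely for $v\in\Omega$, and
\begin{equation}\label{eq:score}
m\{\hat\varphi(v)\}=v.
\end{equation}
If every $n_i\ge p+1$, then $u\in\Omega$ almost surely, because each $\det\hat\Sigma_i(u)$ is a nonzero polynomial in the data.

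\subsection{The directional $p$-value}

Call a hypothesis \emph{linear} if it restricts $\varphi$ to an affine subspace of codimension $d\ge1$ that meets $\Phi$. Choose the bases so that $\varphi=(\psi,\lambda)$ and the hypothesis $H_\psi$ fixes $\psi\in\mathbb R^d$. Partition $u=(u_1,u_2)$ and $m=(m_1,m_2)$ accordingly; the second components are absent if $d=q$.

For $v\in\Omega$ we have, up to an additive constant,
\begin{equation}\label{eq:loglik}
\ell(\varphi;v)=\sum_i\frac{n_i}{2}\Big\{\log|\Lambda_i|-\tr(\Lambda_i\hat\Sigma_i)-(\hat\mu_i-\mu_i)^T\Lambda_i(\hat\mu_i-\mu_i)\Big\},
\end{equation}
whose upper level sets are compact in $\Phi$. So the constrained estimate $\hat\varphi_\psi=(\psi,\hat\lambda_\psi)$ exists when $u\in\Omega$. By strict concavity it is the unique solution of $m_2(\psi,\lambda)=u_2$, and it is therefore a smooth function of $u_2$ alone. The fitted null value $u_\psi=m(\hat\varphi_\psi)$ is also a function of $u_2$. It lies in $\Omega$, and its second component is $u_2$.

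Consider the ray $v(t)=u_\psi+t(u-u_\psi)$, $t\ge0$. By convexity it lies in $\Omega$ exactly for $t<t_{sup}$, for some $t_{sup}\in(1,\infty]$. The directional $p$-value is
\begin{equation}\label{eq:p}
p(\psi)=\frac{\int_1^{t_{sup}}t^{d-1}h\{v(t);\psi\}\,dt}{\int_0^{t_{sup}}t^{d-1}h\{v(t);\psi\}\,dt},
\end{equation}
where
\begin{equation}\label{eq:h}
h(v;\psi)=\exp\big[\ell(\hat\varphi_\psi;v)-\ell\{\hat\varphi(v);v\}\big]\,\big|J\{\hat\varphi(v)\}\big|^{-1/2}.
\end{equation}
This is the definition in \cite[(2.5)--(2.7)]{HDS}, without the centering of the sufficient statistic at its observed value. The choice of bases changes $h$ only by a constant factor, which cancels in (\ref{eq:p}).

\section{Directional test for linear hypotheses}

The hypotheses treated in \cite{HDS} are the following, with $k\ge2$ in the first two lines and $k=1$ in the others.
\begin{center}
\begin{tabular}{lll}
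(I) & equal covariance matrices & $\Lambda_1=\dots=\Lambda_k$\\
(II) & equal distributions & $(\Lambda_i\mu_i,\Lambda_i)$ does not depend on $i$\\
(III) & sphericity & $\Lambda_1$ is a multiple of $I_p$\\
(IV), (V) & block or complete independence & prescribed entries of $\Lambda_1$ vanish\\
(VI) & a specified distribution & $\varphi$ is given
\end{tabular}
\end{center}
All of them are linear, as is an arbitrary pattern of off-diagonal zeros in $\Lambda_1$. The next result therefore contains Theorems 1 and 2 of \cite{HDS} and both theorems in Section S2 of its supplement.

\begin{thm}\label{thm}
Let $p\ge1$, $k\ge1$ and $n_i\ge p+1$ for all $i\in\{1,\dots,k\}$. Under any linear hypothesis $H_\psi$, and for every value of the nuisance parameter, the directional $p$-value (\ref{eq:p}) is almost surely well defined and is exactly uniformly distributed on $(0,1)$.
\end{thm}

The proof is in Appendix \ref{app:thm}. It uses one fact about the full model, which does not involve the hypothesis.

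\begin{lem}\label{lem}
If every $n_i\ge p+1$, there is a constant $c>0$ such that, for all $\varphi\in\Phi$, the statistic $u$ has the density
\[
f(v;\varphi)=c\,\exp\big[\ell(\varphi;v)-\ell\{\hat\varphi(v);v\}\big]\,\big|J\{\hat\varphi(v)\}\big|^{-1/2},\qquad v\in\Omega,
\]
with $f(v;\varphi)=0$ for $v\notin\Omega$.
\end{lem}

The proof of Lemma \ref{lem} is in Appendix \ref{app:lem}.

\section{Computational aspects}

No closed form of (\ref{eq:h}) is needed for Theorem \ref{thm}, but one is easily read off from the proof. Step 2 of Appendix \ref{app:lem} gives $|J(\varphi)|\propto|A|^2$, where $A$ is block triangular with diagonal blocks $a\mapsto C_ia$ and $B\mapsto C_iBC_i$, and $C_i=\Sigma_i^{1/2}$. If $C_i$ has eigenvalues $\nu_l$, these two maps have eigenvalues $\nu_l$ and $\nu_l\nu_{l'}$, $l\le l'$. Their determinants are thus $|C_i|$ and $|C_i|^{p+1}$, and $|J(\varphi)|\propto\prod_i|\Sigma_i|^{p+2}$. Together with (\ref{eq:loglik}), this yields
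\[
h\{v(t);\psi\}\propto\exp\{t\,\hat\varphi_\psi^T(u-u_\psi)\}\prod_{i=1}^k\big|\hat\Sigma_i\{v(t)\}\big|^{(n_i-p-2)/2}.
\]
If $\hat\mu_{0i}$ and $\hat\Sigma_{0i}$ denote the constrained estimates and $\bar y_i$ the sample means, then
\[
\hat\Sigma_i\{v(t)\}=(1-t)\hat\Sigma_{0i}+t\hat\Sigma_i(u)+t(1-t)(\bar y_i-\hat\mu_{0i})(\bar y_i-\hat\mu_{0i})^T.
\]
Hypotheses (I)--(V) define subspaces through the origin, so $\psi=0$ and the exponential factor equals one. For (VI), with null distribution $N_p(0,I_p)$, the factor is $\exp\{t\,\tr(n_1I_p-\sum_jy_{1j}y_{1j}^T)/2\}$. These are the integrands used in \cite{HDS}.

\section{Discussion}

The proof separates two sources of exactness. Affine symmetry of the full model makes the saddlepoint density exact. Linearity of the hypothesis keeps the ray in a plane on which the nuisance parameter contributes only a constant factor. The hypothesis itself need not have any symmetry, which is why no case distinctions arise.

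The condition $n_i\ge p+1$ cannot be weakened for the test (\ref{eq:p}): if some $n_i\le p$, then $\hat\Sigma_i(u)$ is singular and the maximum likelihood estimate does not exist. The gain of one observation over \cite{HDS} is a by-product, since the Wishart density also exists in that case. Finally, affine symmetry is only a sufficient condition for exactness. The inverse Gaussian family has an exact renormalized saddlepoint density without it \cite{Da80}, and we make no claim about the general chordal alternatives of \cite{DRS}.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{subsection}{0}
\setcounter{equation}{0}

\subsection{Proof of Theorem \ref{thm}}\label{app:thm}

\begin{proof}
Let $\varphi=(\psi,\lambda)$ be the true parameter. On the plane $v_2=u_2$, which contains the ray $v(t)$, the difference
\[
\ell(\hat\varphi_\psi;v)-\ell(\varphi;v)=(\hat\lambda_\psi-\lambda)^Tu_2-K(\hat\varphi_\psi)+K(\varphi)
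\]
is constant. By Lemma \ref{lem}, we may therefore replace $h(\cdot\,;\psi)$ in (\ref{eq:p}) by the true density $f(\cdot\,;\varphi)$. As $f$ vanishes outside $\Omega$, we may also replace $t_{sup}$ by $\infty$.

Since $u$ has a density and $u_\psi$ is a function of $u_2$, almost surely $u=u_\psi+R\omega$ with $R>0$ and $\omega$ a unit vector in $\mathbb R^d\times\{0\}$. For each fixed $u_2$, these are polar coordinates for $u_1$; when $d=1$ the sphere consists of two points. The joint density of $(u_2,\omega,R)$, at $R=r$, is thus
\[
\rho(r)=r^{d-1}f(u_\psi+r\omega;\varphi).
\]
Its integral over $r>0$ is the marginal density of $(u_2,\omega)$, which is almost surely finite and positive. Since $v(t)=u_\psi+tR\omega$, the substitution $r=tR$ gives
\[
p(\psi)=\int_R^\infty\rho(r)\,dr\Big/\int_0^\infty\rho(r)\,dr.
\]
This is the continuous conditional survival function of $R$ given $(u_2,\omega)$, evaluated at $R$. It is uniform conditionally on $(u_2,\omega)$, and hence unconditionally.
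\end{proof}

\subsection{Proof of Lemma \ref{lem}}\label{app:lem}

\begin{proof}
\textit{Step} 1: $u$ has a density that is continuous on $\Omega$.
Let $\mathcal E$ be the set of samples $e=(e_{ij})$ with sample mean $0$ and sample covariance $I_p$ in every group. Up to scale, the $i$th data matrix is then an orthonormal $p$-frame in the hyperplane of $\mathbb R^{n_i}$ orthogonal to $(1,\dots,1)^T$. As $n_i-1\ge p$, the set $\mathcal E$ is a nonempty compact smooth manifold, namely a product of Stiefel manifolds. The formula
\[
y_{ij}=\hat\mu_i(v)+\hat\Sigma_i(v)^{1/2}e_{ij}
\]
maps $\Omega\times\mathcal E$ smoothly onto the set $\{y:u(y)\in\Omega\}$, which has probability one. The map has a smooth inverse: put $v=u(y)$ and solve for $e_{ij}$. Its absolute Jacobian $\gamma(v,e)$ is therefore continuous and positive. Changing variables in the density of $y$ and integrating out $e$, we find that $u$ has the density
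\begin{equation}\label{eq:f}
f(v;\varphi)=\exp\{\ell(\varphi;v)\}\,g(v),\qquad g(v)=\int_{\mathcal E}\gamma(v,e)\,de,\qquad v\in\Omega,
\end{equation}
and zero elsewhere. By compactness of $\mathcal E$, the function $g$ is finite, positive and continuous.

\medskip
\textit{Step} 2: $f\{m(\varphi);\varphi\}\,|J(\varphi)|^{1/2}$ does not depend on $\varphi$.
Write $y_{ij}=\mu_i+C_iz_{ij}$ with $C_i=\Sigma_i^{1/2}$, so that $z$ is a standard normal sample, with parameter $\varphi_*$, say. If the $i$th block of $u(z)$ is $(a,B)$, that of $u(y)$ is
\[
\big(C_ia+n_i\mu_i,\ \ C_iBC_i+C_ia\mu_i^T+\mu_ia^TC_i+n_i\mu_i\mu_i^T\big).
\]
Thus $u(y)=Au(z)+b$, where $A$ and $b$ are nonrandom and $A$ is block triangular with invertible diagonal blocks. It follows that
\[
m(\varphi)=Am(\varphi_*)+b,\qquad
J(\varphi)=AJ(\varphi_*)A^T,\qquad
f(Aw+b;\varphi)\,|A|=f(w;\varphi_*),
\]
the last identity for almost every $w$. By Step 1 both of its sides are continuous at $w=m(\varphi_*)$, because $m(\varphi_*)$ and $m(\varphi)$ lie in the open set $\Omega$. So it holds at that point, and
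\begin{equation}\label{eq:c}
f\{m(\varphi);\varphi\}\,|J(\varphi)|^{1/2}=f\{m(\varphi_*);\varphi_*\}\,|J(\varphi_*)|^{1/2}=:c>0.
\end{equation}

\medskip
\textit{Step} 3: conclusion.
Given $v\in\Omega$, take $\varphi=\hat\varphi(v)$ in (\ref{eq:c}). By (\ref{eq:score}) and (\ref{eq:f}),
\[
\exp\big[\ell\{\hat\varphi(v);v\}\big]\,g(v)\,\big|J\{\hat\varphi(v)\}\big|^{1/2}=c.
\]
Solving for $g(v)$ and substituting in (\ref{eq:f}) proves the lemma.
\end{proof}

\end{document}
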